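\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cU{\mathcal U}
\newcommand\cO{\mathcal O}

\begin{document}

\title[Propagation of the Noise in Singular FBSDEs]{Nonlinear Hypoellipticity and Propagation of the Noise in Singular FBSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the singular Forward-Backward Stochastic Differential Equations (FBSDEs) that model emissions markets, a component of bounded variation receives the noise of an elliptic diffusion through a drift that involves the unknown value function. Carmona and Delarue left open the problem of deciding when the noise goes through. We solve it in any dimension, for any bounded monotone terminal condition, and for a class of smooth coefficients that contains the analytic ones. Either the degenerate component is deterministic, which is decided by an explicit ordinary differential equation, or the forward process has a smooth density before the terminal time. In the second case, the terminal law is absolutely continuous with respect to arc length on the completed graph of the terminal condition. We also compute the size of the transmitted noise. The main tool is a hypoellipticity theorem for Lipschitz solutions of conservation laws with transverse diffusion, which allows H\"ormander brackets of any length.
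\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper deals with the regularity theory of fully-coupled FBSDEs with a degenerate forward equation. In the Markovian case, the backward component is a function $v$ of the forward one, so the forward component solves an ordinary SDE whose drift contains $v$. H\"ormander's theorem \cite{Hormander} is the natural tool to study its law, but its use is circular. To compute Lie brackets one needs $v$ to be smooth, and the only available reason for $v$ to be smooth is that the brackets do not vanish.

The problem arises in models of CO${}_2$ emissions markets, see Carmona, Delarue, Espinosa and Touzi \cite{CDET}. These lead to systems of the form
\begin{equation}
\label{eq:fbsde}
\left\{
\begin{split}
&dP_t=b(P_t)dt+\sigma(P_t)dW_t,\\
&dE_t=-f(P_t,Y_t)dt,\\
&dY_t=\langle Z_t,dW_t\rangle,\qquad t_0\le t\le T.
\end{split}
\right.
\end{equation}
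Here $P$ is a $d$-dimensional vector of prices, $E$ stands for the cumulative emissions and $Y$ for the price of an allowance. The function $f$ is increasing in $y$. The terminal condition is formally $Y_T=\phi(E_T)$ with $\phi$ non-decreasing, typically $\phi={\mathbf 1}_{[\Lambda,+\infty)}$. Carmona and Delarue \cite{CD} proved that \eqref{eq:fbsde} is uniquely solvable once the jumps of the graph of $\phi$ are filled in, and that $E_T$ can charge the point $\Lambda$. Later work has addressed multi-period models \cite{CCC} and numerical schemes \cite{CY}.

The main problem left open in \cite{CD} is to find a general criterion for the propagation of the noise from $P$ to $E$. The value function, defined by $Y_t=v(t,P_t,E_t)$, is only known to be locally Lipschitz continuous in space. The drift of $E$ is $-g$, with $g=f(p,v)$, and the feedback through $v$ tends to cancel the dependence of $f$ upon $p$. In \cite{CDET,CD}, densities are obtained by proving that the transmission coefficient $\partial_pg$ has a sign. This gives a smooth density for $(P_t,E_t)$ in some linear models, and absolute continuity of $E_t$ alone in a class of one-dimensional models. The same paper \cite{CD} shows that $\partial_pg$ can vanish, even in a linear model. It leaves open whether any noise goes through at such points, and at which scale. It also leaves open, for nonlinear models, the smoothness of $v$, the existence of a density for the pair, the case $d\geq2$, and the size of the transmitted noise near time $T$.

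\vskip 2pt
We answer these questions for smooth coefficients satisfying a condition that always holds in the analytic case. The answers are expressed through one explicit function. Let $h(p,\cdot)$ be the inverse of $f(p,\cdot)$, let $\cL$ be the generator of $P$, and set
\begin{equation}
\label{eq:kappa}
\kappa(p,c)=\frac{\cL h(p,c)}{\partial_ch(p,c)}.
\end{equation}
If $E$ is deterministic, with $\dot E_t=-c(t)$, then $Y_t=h(P_t,c(t))$ must be a martingale. This means that $\dot c=-\kappa(p,c)$ for all $p$. Our main result, Theorem \ref{thm:main}, states that such deterministic solutions are the \emph{only} obstruction. Away from them, $v$ is infinitely differentiable, H\"ormander's condition holds at every point, and $(P_t,E_t)$ has a smooth density. Moreover $E_T+Y_T$ has a density. For a binary terminal condition, the Dirac mass found in \cite{CD} is therefore the only singular part of the law of $E_T$, and $Y_T$ has a density given $E_T=\Lambda$. Under the non-degeneracy assumption used in \cite{CD} to produce this Dirac mass, there are no deterministic solutions. We also prove that the fluctuations of $E$ over a short time $\varepsilon$ have the exact order $\varepsilon^{1+k/2}$ for an integer $k\ge1$, and that $\partial_pg=\frac12(T-t)\partial_p\kappa+o(T-t)$ inside the cone of characteristics ending at a jump of $\phi$.

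\vskip 2pt
The core of the paper is a local result, Theorem \ref{thm:local}, on Lipschitz solutions of
\begin{equation}
\label{eq:pde}
\partial_tv+\cL v-f(p,v)\partial_ev=0.
\end{equation}
The closest earlier results are due to Citti, Pascucci and Polidoro, who studied $\partial_{xx}u+u\partial_yu-\partial_tu=S$. They proved that viscosity solutions are classical \cite{CPP2}, and that solutions are smooth where the first bracket $\partial_xu$ does not vanish \cite{CPP1}. We have to handle brackets of arbitrary length, which make no sense for a Lipschitz solution. We replace them by the order of vanishing of one scalar function, namely the difference between $v$ and the local candidate for a deterministic solution. This function solves a \emph{non-degenerate} parabolic equation in $(t,p)$. If its order is finite, a blow-up argument shows that high frequencies in $e$ are damped, and this yields smoothness. If its order is infinite, unique continuation shows that the candidate is a true solution.

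The damping mechanism is the one known as enhanced dissipation for linear equations with a given smooth shear \cite{BCZ,ABN}. The use of blow-up and Liouville theorems to get estimates is in the spirit of Simon \cite{Simon}. Unique continuation and backward uniqueness were recently used by Bourguin and Schwarz \cite{BS} to prove absolute continuity of the backward component in decoupled, uniformly elliptic systems.

\vskip 2pt
Section \ref{se:main} contains the assumptions, the main theorem and two examples. The local theory is developed in Section \ref{se:local}. The main theorem is proved in Section \ref{se:before} for $t<T$ and in Section \ref{se:terminal} for $t=T$. Section \ref{se:size} gives the size of the transmitted noise. A backward uniqueness lemma is proved in the appendix.

\section{\textbf{A General Criterion for the Propagation of the Noise}}
\label{se:main}

Let $\phi:\RR\to\RR$ be non-decreasing with $\inf\phi=0$ and $\sup\phi=1$. We denote by $\phi_-$ and $\phi_+$ its left and right continuous versions, and by
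$$
{\mathcal G}=\{(x,y)\in\RR^2:\phi_-(x)\le y\le\phi_+(x)\}
$$
its completed graph. The process $W$ is a $d$-dimensional Brownian motion with augmented filtration $({\mathcal F}_t)$. We set $a=\sigma\sigma^\top$ and $\cL=\langle b,\partial_p\rangle+\frac12{\rm Trace}[a\,\partial^2_{pp}]$. We make three assumptions.

\vskip 4pt
(H.1) The functions $b:\RR^d\to\RR^d$, $\sigma:\RR^d\to\RR^{d\times d}$ and $f:\RR^d\times\RR\to\RR$ are Lipschitz continuous and of class $C^\infty$, and $0<\ell_1\le\partial_yf\le\ell_2$.

(H.2) The matrix $a$ is bounded and uniformly positive definite, and $|b|\,|\partial_p\sigma|$ is bounded.

(H.3) For any $p_0\in\RR^d$ and any maximal solution $c:I\to\RR$ of $\dot c=-\kappa(p_0,c)$, the function
$$
I\times\RR^d\ni(t,p)\mapsto\kappa(p,c(t))-\kappa(p_0,c(t))
$$
either vanishes identically or has no zero of infinite order on $I\times\{p_0\}$.

\begin{remark}
The last condition in (H.2) holds if $b$ is bounded or if $\sigma$ is constant. Assumption (H.3) does not impose any non-degeneracy: it holds for all real analytic $b$, $\sigma$ and $f$, since the function it involves is then analytic. For smooth coefficients, it holds if $\kappa$ is independent of $p$, or if each $\kappa(\cdot,c)$ has at each point a non-zero derivative of positive order.
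\end{remark}

We use the following facts from \cite[Theorem 2.2 and Proposition 2.10]{CD}; statement numbers refer to the arXiv version. For any initial condition $(P_{t_0},E_{t_0})=(p,e)$, system \eqref{eq:fbsde} has a unique solution such that $Y$ is a $[0,1]$-valued martingale and $(E_T,Y_T)\in{\mathcal G}$ almost surely. The process $Z$ is bounded, uniformly in $(p,e)$ and in $t_0$ in bounded sets. For $t<T$ we have $Y_t=v(t,P_t,E_t)$, where $v$ is continuous, takes values in $[0,1]$ and satisfies
\begin{equation}
\label{eq:oleinik}
0\le\partial_ev(t,p,e)\le\frac1{\ell_1(T-t)}
\end{equation}
in the weak sense. The function $v$ is obtained from classical solutions of viscous versions of \eqref{eq:pde} by locally uniform limits. As $f(p,v)\partial_ev=\partial_e\int_0^vf(p,y)dy$, it solves \eqref{eq:pde} in the sense of distributions. Since the system is autonomous, we regard $v$ as defined for all $t\in(-\infty,T)$. We set
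$$
g(t,p,e)=f\bigl(p,v(t,p,e)\bigr),\qquad \cA=\partial_t+\cL-g\,\partial_e.
$$

\begin{definition}
A point $(t_0,e)$, $t_0<T$, is called frozen if there is a $C^1$ function $c:[t_0,T]\to\RR$ such that, with $\gamma(t)=e-\int_{t_0}^tc(s)ds$,
\begin{equation}
\label{eq:frozen}
\dot c(t)=-\kappa\bigl(p,c(t)\bigr)\quad\text{and}\quad\bigl(\gamma(T),h(p,c(T))\bigr)\in{\mathcal G},\qquad t\in[t_0,T],\ p\in\RR^d.
\end{equation}
The set of frozen points is denoted by $\cD$.
\end{definition}

This definition involves the data only, and not the unknown function $v$.

\begin{theorem}
\label{thm:main}
Assume (H.1--3). Then $\cD$ is closed in $(-\infty,T)\times\RR$. On the set $\{(t,p,e):(t,e)\notin\cD\}$, the function $v$ is of class $C^\infty$ and the operator $\cA$ satisfies H\"ormander's condition. For any initial condition $(t_0,p,e)$, the following alternative holds.
\begin{enumerate}
\item If $(t_0,e)\in\cD$, then $E_t=\gamma(t)$ is deterministic on $[t_0,T]$.
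\item If $(t_0,e)\notin\cD$, then $(P_t,E_t)$ has a density for every $t\in(t_0,T)$, and this density is of class $C^\infty$ on $(t_0,T)\times\RR^d\times\RR$. Moreover, the law of $(E_T,Y_T)$ is absolutely continuous with respect to arc length on ${\mathcal G}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
Assume (H.1--3) and one of the following conditions:
\begin{enumerate}
\item[(a)] $\sup_pf(p,0)>\inf_pf(p,1)$;
\item[(b)] for every $c$, the function $\kappa(\cdot,c)$ is not constant;
\item[(c)] $\phi$ is continuous and, for every $y\in[0,1]$, the function $f(\cdot,y)$ is not constant.
\end{enumerate}
Then $v$ is of class $C^\infty$ for $t<T$, and conclusion (2) holds for every initial condition.
\end{corollary}

{\bf Proof.} Suppose that \eqref{eq:frozen} holds. Then $\kappa(\cdot,c(T))$ is constant, and $f(p,0)\le c(T)\le f(p,1)$ for all $p$. If $\phi$ is continuous, then $f(\cdot,\phi(\gamma(T)))=c(T)$. Each of the three conditions therefore implies $\cD=\emptyset$. \qed

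\vskip 4pt
Condition (a) holds when $f(\cdot,0)$ is unbounded. This is the case under the assumption $\inf_p|\partial_pf(p,0)|>0$ of \cite[Proposition 3.7]{CD}, as one sees by following the gradient flow. When $\phi={\mathbf 1}_{[\Lambda,+\infty)}$, conclusion (2) says that the law of $E_T$ is absolutely continuous on $\RR\setminus\{\Lambda\}$, and that the law of $Y_T$ on the event $\{E_T=\Lambda\}$ is absolutely continuous.

\begin{example}
The feedback can cancel the noise entirely even though $\partial_pf$ never vanishes. Take $d=1$, $\sigma=1$, $b(p)=\tanh p$, $f(p,y)=y-\mu\tanh p$ with $\mu>0$, and $\phi={\mathbf 1}_{[\Lambda,+\infty)}$. Then $h(p,c)=c+\mu\tanh p$ and $\kappa=0$, so that
$$
\cD=\{(t,e):\mu(T-t)\le e-\Lambda\le(1-\mu)(T-t)\}.
$$
For $\mu<1/2$, the emissions are deterministic for a whole cone of initial conditions. For $\mu>1/2$, there is a smooth density for every initial condition.
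\end{example}

\begin{example}
Assumption (H.3) cannot be dropped. Let $P$ be a real Brownian motion started at $0$ at time $0$. Let $\phi={\mathbf 1}_{[\Lambda,+\infty)}$ and $f(p,y)=y+f_0(p)$, where $f_0$ is smooth, compactly supported, zero on $[-1,1]$ and not identically zero. If $e<\Lambda-T\|f_0\|_\infty$, then $Y=0$ and $E_t=e-\int_0^tf_0(P_s)ds$. This variable has an atom but is not deterministic.
\end{example}

\section{\textbf{Hypoellipticity at Points of Finite Type}}
\label{se:local}

This section is local. We only assume that $b$, $\sigma$ and $f$ are smooth, that $\sigma$ is invertible and that $\ell_1\le\partial_yf\le\ell_2$. We also allow a source term. Let $\cO\subset\RR\times\RR^d\times\RR$ be open and $S\in C^\infty(\cO)$. Let $v$ be a continuous function on $\cO$, locally Lipschitz continuous in $e$ (locally uniformly in $(t,p)$), which solves
\begin{equation}
\label{eq:local}
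\partial_tv+\cL v-f(p,v)\partial_ev+S=0
\end{equation}
in the sense of distributions. We define $g$ and $\cA$ as before.

To a point $z=(t_0,p_0,e_0)\in\cO$ we attach the solution $(\gamma_z,c_z)$ of
\begin{equation}
\label{eq:ref}
\dot\gamma=-c,\qquad\dot c=-\kappa(p_0,c)-\frac{S(t,p_0,\gamma)}{\partial_ch(p_0,c)},\qquad\gamma(t_0)=e_0,\quad c(t_0)=g(z),
\end{equation}
together with the functions
\begin{equation*}
\begin{split}
w_z(t,p)&=v\bigl(t,p,\gamma_z(t)\bigr)-h\bigl(p,c_z(t)\bigr),\\
\Gamma_z(t,p)&=g\bigl(t,p,\gamma_z(t)\bigr)-c_z(t),\\
F_z(t,p)&=(\partial_t+\cL)\bigl[h(p,c_z(t))\bigr]+S\bigl(t,p,\gamma_z(t)\bigr).
\end{split}
\end{equation*}
The function $F_z$ is smooth, and \eqref{eq:ref} is chosen so that
\begin{equation}
\label{eq:norm}
w_z(t_0,p_0)=0,\qquad F_z(\cdot,p_0)=0.
\end{equation}
Since the equation is backward in time, we use the cylinders $Q_r(t,p)=[t,t+r^2]\times\bar B(p,r)$, and we write $Q_r=Q_r(0,0)$. The parabolic degree of the monomial $s^jx^\beta$ is $2j+|\beta|$. We set
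$$
N_z(r)=\sup_{Q_r(t_0,p_0)}|w_z|.
$$
We say that $z$ is of \emph{finite type} if $\limsup_{r\to0}r^{-n}N_z(r)>0$ for some integer $n$. No derivative of $v$ enters this definition.

\begin{theorem}
\label{thm:local}
The set of points of finite type is open. On this set, $v$ is of class $C^\infty$ and $\cA$ satisfies H\"ormander's condition.
\end{theorem}

Here H\"ormander's condition means that, writing $\cA=X_0+\frac12\sum_iX_i^2$ with $X_i=\langle\sigma_{\cdot,i},\partial_p\rangle$, the Lie algebra generated by $X_0,\dots,X_d$ spans $\RR^{d+2}$. For the equation of \cite{CPP1,CPP2} we obtain the following consequence, proved in Subsection \ref{ss:flat}.

\begin{corollary}
\label{cor:cpp}
Let $I,J$ be open intervals, $\Omega\subset\RR^d$ a connected open set and $S$ a real analytic function on $I\times\Omega\times J$. Let $u(t,x,y)$ be a continuous solution, locally Lipschitz continuous in $y$, of $\Delta_xu+u\partial_yu-\partial_tu=S$. Then $u$ is of class $C^\infty$ near $(t_0,x_0,y_0)$ unless $u(t_0,\cdot,y_0)$ is constant on the whole of $\Omega$.
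\end{corollary}

The exception is needed: for $S=0$, any Lipschitz solution of the inviscid Burgers equation is a solution independent of $x$.

\subsection{A Parabolic Equation for $w_z$}
We use the standard interior estimates for parabolic equations, see \cite{Lieberman}. If $V$ is continuous on a cylinder of radius $r\le1$ and $(\partial_t+\cL)V$ is bounded there, then on the cylinder of radius $r/2$ with the same base point, $V$ belongs to $W^{1,2}_q$ for all $q<\infty$, and $V$ and $\partial_pV$ are H\"older continuous. The corresponding bounds scale in the usual way. In particular,
\begin{equation}
\label{eq:interior}
|\partial_pV|\le C\bigl(r^{-1}\|V\|_\infty+r\|(\partial_t+\cL)V\|_\infty\bigr).
\end{equation}

\begin{lemma}
\label{lem:slice}
Let $\gamma$ be a smooth curve and $V(t,p)=v(t,p,\gamma(t))$. Then
$$
(\partial_t+\cL)V=\bigl[g(t,p,\gamma(t))+\dot\gamma(t)\bigr]\theta(t,p)-S(t,p,\gamma(t)),
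$$
where $|\theta|$ is bounded by the local Lipschitz constant of $v$ in $e$.
\end{lemma}

{\bf Proof.} The function $\tilde v(t,p,\eta)=v(t,p,\gamma(t)+\eta)$ satisfies $(\partial_t+\cL)\tilde v=(g+\dot\gamma)\partial_\eta\tilde v-S$, with $g$ and $S$ evaluated at $(t,p,\gamma(t)+\eta)$. Integrate against an approximation $j_\varepsilon(\eta)$ of the Dirac mass at $0$. Along a subsequence, $\int j_\varepsilon\partial_\eta\tilde v\,d\eta$ has a weak-$*$ limit $\theta$. The claim follows from the continuity of $v$, $g$ and $S$. \qed

\vskip 4pt
By definition of $h$, we have $\Gamma_z=m_zw_z$ with
$$
m_z(t,p)=\int_0^1\partial_yf\bigl(p,h(p,c_z(t))+\zeta w_z(t,p)\bigr)d\zeta\in[\ell_1,\ell_2].
$$
Lemma \ref{lem:slice} then gives
\begin{equation}
\label{eq:w}
(\partial_t+\cL)w_z=q_zw_z-F_z,
\end{equation}
where $|q_z|$ is at most $\ell_2$ times the local Lipschitz constant of $v$ in $e$.

\subsection{Blow-up and Uniformity of the Type}
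Fix a compact set $K\subset\cO$. Choose $r_0\in(0,1)$ so that, for $z=(t_0,p_0,e_0)\in K$ and $(t,p)\in Q_{r_0}(t_0,p_0)$, the points $(t,p,\gamma_z(t))$ are well defined and stay in a fixed compact subset of $\cO$. On these cylinders, $q_z$ and each derivative of $F_z$ are bounded uniformly in $z\in K$. The map $(z,r)\mapsto N_z(r)$ is continuous.

Fix an integer $n_0\ge0$ and set $\nu=n_0+1/2$. We say that $(z,r)$ is \emph{$A$-good} if
\begin{equation}
\label{eq:good}
N_z(r)\ge A^{-1}r^\nu\qquad\text{and}\qquad N_z(R)\le A(R/r)^\nu N_z(r),\quad r\le R\le r_0.
\end{equation}

\begin{lemma}
\label{lem:blowup}
Let $(z_n,r_n)$ be $A$-good for a fixed $A$, with $z_n=(t_n,p_n,e_n)\in K$ and $r_n\to0$. Along a subsequence, the functions
$$
\tilde w_n(s,x)=\frac{w_{z_n}(t_n+r_n^2s,p_n+r_nx)}{N_{z_n}(r_n)}
$$
converge locally uniformly on $[0,\infty)\times\RR^d$ to a polynomial $\Pi$. Its parabolic degree is at most $n_0$, $\sup_{Q_1}|\Pi|=1$, and $\partial_x\Pi\not\equiv0$.
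\end{lemma}

{\bf Proof.} We may assume that $z_n\to z_\infty=(t_\infty,p_\infty,e_\infty)$. Set
$$
\cL_n=r_n\langle b(p_n+r_nx),\partial_x\rangle+\tfrac12{\rm Trace}[a(p_n+r_nx)\partial^2_{xx}],\qquad\cL_\infty=\tfrac12{\rm Trace}[a(p_\infty)\partial^2_{xx}].
$$
By \eqref{eq:good}, $\sup_{Q_R}|\tilde w_n|\le AR^\nu$ for $1\le R\le r_0/r_n$. By \eqref{eq:w},
\begin{equation}
\label{eq:wn}
(\partial_s+\cL_n)\tilde w_n=O(r_n^2)\tilde w_n-\tilde F_n,\qquad\tilde F_n(s,x)=\frac{r_n^2F_{z_n}(t_n+r_n^2s,p_n+r_nx)}{N_{z_n}(r_n)}.
\end{equation}
Let $\Phi_n$ be the Taylor polynomial of $\tilde F_n$ at the origin, of ordinary degree $n_0$. On compact sets, $\tilde F_n-\Phi_n=O(r_n^{n_0+3-\nu})$, which tends to $0$. By \eqref{eq:norm}, $\Phi_n(s,0)=0$. Testing \eqref{eq:wn}, we see that $\int\Phi_n\varphi$ is bounded in $n$ for every test function $\varphi$ supported inside $Q_1$. As the $\Phi_n$ lie in a space of finite dimension, they are bounded, and we may assume that $\Phi_n\to\Phi$.

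The right-hand side of \eqref{eq:wn} is thus locally bounded. By the interior estimates, a subsequence of $(\tilde w_n)$ converges locally uniformly on $[0,\infty)\times\RR^d$ to a function $\Pi$ with
$$
(\partial_s+\cL_\infty)\Pi=-\Phi,\qquad\Pi(0,0)=0,\qquad\sup_{Q_1}|\Pi|=1,\qquad\sup_{Q_R}|\Pi|\le AR^\nu\quad(R\ge1).
$$
The operator $\partial_s+\cL_\infty$ maps the space of polynomials onto itself. Hence $\Pi$ differs by a polynomial from a solution of the homogeneous equation with polynomial growth. The high-order derivatives of such a solution vanish, by the interior estimates on $Q_R(s,x)$ with $R\to\infty$. So $\Pi$ is a polynomial, and the growth bound shows that its parabolic degree is at most $n_0$.

If $\Pi$ did not depend on $x$, we would have $\partial_s\Pi=-\Phi(s,0)=0$. Then $\Pi=\Pi(0,0)=0$, which is impossible. \qed

\begin{lemma}
\label{lem:uniform}
Let $z_*$ be an interior point of $K$ with $\limsup_{r\to0}r^{-n_0}N_{z_*}(r)>0$. There are an open neighborhood $\cU\subset K$ of $z_*$ and constants $A,\bar r>0$ such that $(z,r)$ is $A$-good for all $z\in\cU$ and $0<r\le\bar r$.
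\end{lemma}

{\bf Proof.} By equivalence of norms, there is $c_0>0$ such that $\sup_{Q_\vartheta}|\Pi|\ge c_0\vartheta^{n_0}\sup_{Q_1}|\Pi|$ for all $\vartheta\in(0,1)$ and all polynomials of parabolic degree at most $n_0$. Fix $\vartheta$ with $c_0\vartheta^{n_0}>\vartheta^\nu$. Set $\varrho_j=\vartheta^jr_0$ and $M_j(z)=\varrho_j^{-\nu}N_z(\varrho_j)$. Call $j$ a \emph{record} for $z$ if
$$
M_j(z)\ge\max\bigl(1,M_0(z),\dots,M_{j-1}(z)\bigr).
$$
In that case $(z,\varrho_j)$ is $\vartheta^{-\nu}$-good, because $N_z$ is non-decreasing.

We claim that there is $j_0$ such that, if $j\ge j_0$ is a record for some $z\in K$, then so is $j+1$. Otherwise there are records $j_n\to\infty$ for points $z_n\in K$ with $M_{j_n+1}(z_n)<M_{j_n}(z_n)$. Lemma \ref{lem:blowup} then provides a polynomial of parabolic degree at most $n_0$ with $\sup_{Q_1}|\Pi|=1$ and $\sup_{Q_\vartheta}|\Pi|\le\vartheta^\nu$. This contradicts the choice of $\vartheta$.

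The sequence $(M_j(z_*))$ is unbounded. Hence some $j_1\ge j_0$ is a record for $z_*$ with strict inequality. By continuity, $j_1$ is a record for all $z$ in a neighborhood $\cU$ of $z_*$. By the claim, so is every $j\ge j_1$. Using the monotonicity of $N_z$ again, we get the result with $\bar r=\varrho_{j_1}$ and $A=\vartheta^{-2\nu}$. \qed

\vskip 4pt
In particular, the set of points of finite type is open. We keep the neighborhood $\cU$ until the end of the proof of Theorem \ref{thm:local}.

\subsection{Damping of High Frequencies}
By a \emph{loop} we mean a continuous path $\omega:[0,1]\to\RR^d$ with $\omega_0=\omega_1=0$.

\begin{lemma}
\label{lem:loop}
If $\Pi$ is a polynomial with $\partial_x\Pi\not\equiv0$, the values of $\int_0^1\Pi(s,\omega_s)ds$ over all loops $\omega$ form an interval with non-empty interior.
\end{lemma}

{\bf Proof.} The functional is continuous on a connected space. If it were constant, its first variation would vanish, so that $\partial_x\Pi(s,\omega_s)=0$ for every loop and every $s\in(0,1)$. This would force $\partial_x\Pi\equiv0$. \qed

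\vskip 4pt
Let $\psi$ be a real Schwartz function on $\RR$ whose Fourier transform is compactly supported in $\RR\setminus\{0\}$ and equals $1$ on $\{1/2\le|\xi|\le3\}$. Set $\psi_\lambda(e)=\lambda\psi(\lambda e)$. All convolutions are taken in the last variable.

\begin{proposition}
\label{prop:damping}
Let $\delta=1/(\nu+3)$. There are $\eta\in(0,1)$ and $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, $\rho=\lambda^{-\delta}$ and $z=(t,p,e)\in\cU$. Let $u$ be a bounded continuous real function on $Q_\rho(t,p)\times\RR$ such that $u=\psi_\lambda*u$ and $\cA u$ is bounded on $Q_\rho(t,p)\times(e-\rho,e+\rho)$. Then
$$
|u(z)|\le(1-\eta)\max\Bigl\{\sup_{Q_\rho(t,p)\times\RR}|u|,\ \eta^{-1}\rho^2\|\cA u\|_{L^\infty(Q_\rho(t,p)\times(e-\rho,e+\rho))}\Bigr\}.
$$
\end{proposition}

{\bf Proof.} Suppose that the statement is false. After normalization, we find $\lambda_n\to\infty$, $z_n=(t_n,p_n,e_n)\in\cU$ and functions $u_n$ such that, with $\rho_n=\lambda_n^{-\delta}$ and on the sets indicated in the statement,
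$$
|u_n|\le1,\qquad\rho_n^2|\cA u_n|\le1/n,\qquad u_n(z_n)>1-1/n.
$$
We may assume that $z_n\to z_\infty=(t_\infty,p_\infty,e_\infty)\in K$.

\textit{First Step. Rescaling.} By Lemma \ref{lem:uniform} and continuity, for $n$ large there is $r_n\le\bar r$ such that
$$
\lambda_nr_n^2N_{z_n}(r_n)=1.
$$
By \eqref{eq:good}, $r_n\le(A/\lambda_n)^{1/(\nu+2)}$, so that $r_n/\rho_n\to0$. Writing $t=t_n+r_n^2s$ and $p=p_n+r_nx$, we set
$$
U_n(s,x,y)=u_n\bigl(t,p,\gamma_{z_n}(t)+y/\lambda_n\bigr).
$$
For $n$ large, any given compact subset of $[0,\infty)\times\RR^d\times\RR$ corresponds to points at which the bound on $\cA u_n$ applies. On such a set,
\begin{equation}
\label{eq:Un}
\bigl|(\partial_s+\cL_n)U_n-G_n\partial_yU_n\bigr|\le1/n,
\end{equation}
where, by the Lipschitz continuity of $g$ in $e$,
$$
G_n=\lambda_nr_n^2\bigl[g(t,p,\gamma_{z_n}(t)+y/\lambda_n)-c_{z_n}(t)\bigr]=m_{z_n}(t,p)\tilde w_n(s,x)+O(r_n^2|y|).
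$$
The factor $m_{z_n}$ tends to the positive constant $\partial_yf(p_\infty,v(z_\infty))$. By Lemma \ref{lem:blowup}, along a subsequence, $G_n$ converges locally uniformly to a polynomial $\Pi(s,x)$ with $\partial_x\Pi\not\equiv0$.

\textit{Second Step. Compactness.} Since $U_n=\psi*U_n$ and $|U_n|\le1$, each derivative $\partial_y^jU_n=\psi^{(j)}*U_n$ is bounded uniformly in $n$. By \eqref{eq:Un}, $(\partial_s+\cL_n)U_n$ is locally bounded, uniformly in $n$. By continuity of $U_n$, this bound holds for each fixed $y$. The interior estimates show that $(U_n)$ is locally equicontinuous. Along a subsequence, $U_n$ and its derivatives in $y$ converge locally uniformly on $[0,\infty)\times\RR^d\times\RR$. The limit $U$ satisfies
$$
\partial_sU+\cL_\infty U-\Pi(s,x)\partial_yU=0,\qquad|U|\le1,\qquad U(0,0,0)=1,\qquad U=\psi*U.
$$
Each $\partial_y^jU$ is bounded, continuous and solves the same equation. By parabolic regularity in $(s,x)$, $U$ is smooth for $s>0$.

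\textit{Third Step. Propagation of the Maximum.} We use the probabilistic form of Bony's maximum principle \cite{Bony}. Let $X=\sigma(p_\infty)B$, where $B$ is a Brownian motion started at $0$. By It\^o's formula, $U(s,X_s,-\int_0^s\Pi(r,X_r)dr)$ is a martingale. It is bounded by $1$ and starts from $1$, so it equals $1$ almost surely. Every loop lies in the support of the law of $X$. By continuity of $U$,
$$
U\Bigl(1,0,-\int_0^1\Pi(s,\omega_s)ds\Bigr)=1\quad\text{for every loop }\omega.
$$
By Lemma \ref{lem:loop}, $U(1,0,\cdot)=1$ on a non-empty open interval. This function has a compactly supported Fourier transform, so it is analytic and equals $1$ on $\RR$. As $\int\psi=0$, this contradicts $U=\psi*U$. \qed

\subsection{Proof of Theorem \ref{thm:local}}
\label{ss:prooflocal}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\RR$, as in \cite[Chapter 2]{BCD}. For $j\ge0$ we have $\Delta_jV=\psi_{2^j}*\Delta_jV$. The Zygmund norms are $\|V\|_s=\sup_j2^{js}\|\Delta_jV\|_\infty$. For $s>0$, bounded sets for $\|\cdot\|_s$ are stable under products and under composition with smooth functions. Moreover, by \cite[Lemma 2.100]{BCD},
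\begin{equation}
\label{eq:comm}
\|\Delta_j(GV')-G(\Delta_jV)'\|_\infty\le C_s2^{-js}\bigl(\|G'\|_\infty\|V\|_s+\|V'\|_\infty\|G\|_s\bigr).
\end{equation}

\textit{First Step. Regularity in $e$.} Say that $({\mathcal H}_s)$ holds if $\sup_{(t,p)\in D}\|\chi v(t,p,\cdot)\|_s<\infty$ whenever $D$ is compact, $\chi\in C_c^\infty(\RR)$ and $D\times{\rm supp}\,\chi\subset\cU$. This is a local property, and $({\mathcal H}_1)$ holds. We show that $({\mathcal H}_s)$ implies $({\mathcal H}_{s+2\delta})$ for $s\ge1$.

Let $D_\mu=[\bar t-\mu,\bar t+\mu]\times\bar B(\bar p,\mu)$, and let $I$ be a compact interval with $D_{2\mu_0}\times I\subset\cU$. Take $\chi$ supported in the interior of a compact interval $I'$, and $\tilde\chi$ supported in $I$ and equal to $1$ near $I'$. Set $G=\tilde\chi g$. On $D_{2\mu_0}\times\RR$,
$$
(\partial_t+\cL-G\partial_e)(\chi v)=-\chi'gv-\chi S.
$$
Let $\lambda=2^j$ be large, $\rho=\lambda^{-\delta}$ and $u=\Delta_j(\chi v)$. By $({\mathcal H}_s)$, the functions $G$, $\chi v$ and $\chi'gv+\chi S$ are bounded for $\|\cdot\|_s$, uniformly on $D_{2\mu_0}$. The first two are also uniformly Lipschitz continuous in $e$. Hence \eqref{eq:comm} gives
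$$
|(\partial_t+\cL-G\partial_e)u|\le C\lambda^{-s}\quad\text{on }D_{2\mu_0}\times\RR.
$$
Set $M(\mu)=\sup_{D_\mu\times\RR}|u|$. For $e\in I'$ we have $G=g$ on $(e-\rho,e+\rho)$, so Proposition \ref{prop:damping} applies. For $e\notin I'$, the decay of the kernel of $\Delta_j$ gives $|u|\le C\lambda^{-s-2\delta}$. Therefore
$$
M(\mu)\le\max\bigl\{(1-\eta)M(\mu+\rho),\,C\lambda^{-s-2\delta}\bigr\},\qquad\mu_0\le\mu\le2\mu_0-\rho.
$$
We iterate this inequality $\lfloor\mu_0\lambda^\delta\rfloor$ times. As $M(2\mu_0)\le C$, we obtain $M(\mu_0)\le C\lambda^{-s-2\delta}$. This proves $({\mathcal H}_{s+2\delta})$. Since $\delta$ does not depend on $s$, $({\mathcal H}_s)$ holds for all $s$.

\vskip 2pt
\textit{Second Step. Regularity in $(t,p)$.} All the derivatives $\partial_e^jv$ are now locally bounded on $\cU$, and they are continuous by interpolation. They satisfy $(\partial_t+\cL)\partial_e^jv=\partial_e^j(g\partial_ev-S)$. The right-hand side is a smooth function of $(t,p,e)$ and of $v,\dots,\partial_e^{j+1}v$. By the interior estimates, all the $\partial_e^jv$ are H\"older continuous in $(t,p)$, locally uniformly in $e$. Each application of Schauder's estimates then gains two parabolic derivatives for all $j$. Thus $v\in C^\infty(\cU)$.

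\vskip 2pt
\textit{Third Step. H\"ormander's Condition.} Let $z=(t_0,p_0,e_0)\in\cU$. The function $\Gamma_z=m_zw_z$ is smooth near $(t_0,p_0)$, and its Taylor series is not zero. Let $\Pi_z$ be the homogeneous part of lowest parabolic degree of this series, and let $k=k(z)\ge1$ be that degree. Lemma \ref{lem:blowup} with $z_n=z$ shows that
\begin{equation}
\label{eq:Piz}
\partial_x\Pi_z\not\equiv0.
\end{equation}
Hence $\partial_t^j\partial_p^\beta\Gamma_z(t_0,p_0)\neq0$ for some $j\ge0$ and $|\beta|\ge1$ with $2j+|\beta|=k$.

Let ${\mathcal M}$ be the $C^\infty(\cU)$-module generated by the Lie algebra of $X_0,\dots,X_d$. It is stable under brackets. Since $\sigma$ is invertible, it contains the fields $\partial_{p_i}$ and $X=\partial_t-g\partial_e$. For any smooth $\varphi$,
$$
[\partial_{p_i},X]=-\partial_{p_i}g\,\partial_e,\qquad[\partial_{p_i},\varphi\partial_e]=\partial_{p_i}\varphi\,\partial_e,\qquad[X,\varphi\partial_e]=(X\varphi+\varphi\partial_eg)\partial_e.
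$$
It follows that $(X^j\partial_p^\beta g)\partial_e\in{\mathcal M}$. It remains to check that $X^j\partial_p^\beta g(z)\ne0$.

The integral curve of $X$ through $z$ has the form $(t,p_0,\gamma_z(t)+\zeta(t))$, with $\zeta(t_0)=0$ and $\dot\zeta=-\Gamma_z(t,p_0)+O(|\zeta|)$. Hence $\zeta(t)=O(|t-t_0|^{1+k/2})=o(|t-t_0|^j)$. Along this curve, $\partial_p^\beta g=\partial_p^\beta\Gamma_z(t,p_0)+o(|t-t_0|^j)$. Therefore $X^j\partial_p^\beta g(z)=\partial_t^j\partial_p^\beta\Gamma_z(t_0,p_0)\ne0$. \qed

\subsection{Points of Infinite Type}
\label{ss:flat}

\begin{lemma}
\label{lem:F}
If the Taylor series of $F_z$ at $(t_0,p_0)$ has lowest parabolic degree $n<\infty$, then $\liminf_{r\to0}r^{-n-2}N_z(r)>0$. In particular, $z$ is of finite type and $k(z)\le n+2$.
\end{lemma}

{\bf Proof.} Let $\Phi$ be the part of degree $n$. Choose a test function $\varphi$ supported inside $Q_1$ with $\int\Phi\varphi=1$. Rescale \eqref{eq:w} from $Q_r(t_0,p_0)$ to $Q_1$ and test it against $\varphi$. This gives $r^{n+2}(1+o(1))\le CN_z(r)$. \qed

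\vskip 4pt
We shall use the strong unique continuation theorem of Escauriaza and Fern\'andez \cite{EF} and Alessandrini and Vessella \cite{AV}, see also \cite[Theorem 1]{EFV}. For our operator it reads as follows.

\vskip 4pt
(UC) \emph{Let $I$ be an open interval and $\Omega\subset\RR^d$ a connected open set. Let $w\in W^{1,2}_{2,\rm loc}(I\times\Omega)$ be continuous and satisfy $|(\partial_t+\cL)w|\le C|w|$, with $C$ locally bounded. If $\sup_{Q_r(t_0,p_0)}|w|=O(r^n)$ for all $n$ at some $(t_0,p_0)\in I\times\Omega$, then $w(t_0,\cdot)=0$ on $\Omega$.}

\vskip 4pt
{\bf Proof of Corollary \ref{cor:cpp}.} The function $v(t,p,e)=u(-t,p,-e)$ solves \eqref{eq:local} with $\cL=\Delta$, $f(p,y)=y$ and an analytic source. Suppose that $z=(-t_0,x_0,-y_0)$ is not of finite type. By Lemma \ref{lem:F}, $F_z$ vanishes to infinite order. As it is analytic, it vanishes identically. By \eqref{eq:w} and (UC), $w_z(-t_0,\cdot)=0$ on $\Omega$. Since $h(p,c)=c$, this means that $u(t_0,\cdot,y_0)$ is constant. \qed

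\section{\textbf{Densities before the Terminal Time}}
\label{se:before}

We go back to the FBSDE under (H.1--3). We apply Section \ref{se:local} with $S=0$ and $\cO=(-\infty,T)\times\RR^d\times\RR$. Then $\dot c_z=-\kappa(p_0,c_z)$ and
\begin{equation}
\label{eq:Fkappa}
F_z(t,p)=\partial_ch(p,c_z(t))\bigl[\kappa(p,c_z(t))-\kappa(p_0,c_z(t))\bigr].
\end{equation}

\subsection{Identification of the Frozen Points}

\begin{lemma}
\label{lem:frozen}
Let $(\gamma,c)$ satisfy \eqref{eq:frozen}. It extends to a solution of \eqref{eq:frozen} on $(-\infty,T]$, and $g(t,p,\gamma(t))=c(t)$ for all $t<T$ and $p\in\RR^d$. The solution of \eqref{eq:fbsde} started at $(t,p,\gamma(t))$ satisfies $E=\gamma$.
\end{lemma}

{\bf Proof.} Extend $c$ as the maximal solution of $\dot c=-\kappa(0,c)$, defined on an interval $I$. By (H.3), the identity $\dot c=-\kappa(p,c)$ holds on $I\times\RR^d$. Let $t_1\in I$, $t_1<T$, and start $P$ from $p$ at time $t_1$. By It\^o's formula, $Y_t=h(P_t,c(t))$ is a local martingale on $[t_1,T]$. It is bounded, because $h(\cdot,c(T))$ takes values in $[0,1]$ and $|\partial_ch|\le1/\ell_1$. Hence it is a $[0,1]$-valued martingale. Moreover $\dot\gamma=-f(P,Y)$ and $(\gamma(T),Y_T)\in{\mathcal G}$.

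By uniqueness, $(P,\gamma,Y)$ is the solution of \eqref{eq:fbsde}, and $g(t_1,p,\gamma(t_1))=c(t_1)$. Taking $p=0$, we get $f(0,0)\le c(t_1)\le f(0,1)$. So $c$ does not explode and $I\supset(-\infty,T]$. \qed

\begin{proposition}
\label{prop:type}
A point $z=(t_0,p_0,e_0)$ is of finite type if and only if $(t_0,e_0)\notin\cD$.
\end{proposition}

{\bf Proof.} If $(t_0,e_0)\in\cD$, then Lemma \ref{lem:frozen} shows that $(\gamma_z,c_z)=(\gamma,c)$ and $w_z=0$.

Conversely, suppose that $z$ is not of finite type. Let $I$ be the maximal interval of definition of $c_z$. By Lemma \ref{lem:F}, $F_z$ vanishes to infinite order at $(t_0,p_0)$. By \eqref{eq:Fkappa} and (H.3), $F_z=0$ on $I\times\RR^d$, that is, $\dot c_z=-\kappa(p,c_z)$ for all $p$. From \eqref{eq:w} and \eqref{eq:oleinik} we get
$$
|(\partial_t+\cL)w_z|\le\frac{\ell_2}{\ell_1(T-t)}|w_z|,\qquad t\in I,\ t<T,\ p\in\RR^d.
$$
By (UC), $w_z(t_0,\cdot)=0$ on $\RR^d$. In particular $h(\cdot,c_z(t_0))$ takes values in $[0,1]$, so that $w_z$ is bounded in $p$, locally uniformly in time. By Lemma \ref{lem:backward} in the appendix, $w_z(t,\cdot)=0$ for all $t\in I\cap[t_0,T)$.

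For these times, $g(t,p,\gamma_z(t))=c_z(t)$ for all $p$. Hence $c_z$ stays bounded and $T\in I$. Moreover $\gamma_z$ solves the equation $\dot E_t=-g(t,P_t,E_t)$, whose right-hand side is Lipschitz continuous in $E$ for $t<T$. The solution of \eqref{eq:fbsde} started at $z$ therefore satisfies $E=\gamma_z$ and $Y_T=h(P_T,c_z(T))$. By ellipticity, the law of $P_T$ has full support. Since ${\mathcal G}$ is closed, $(\gamma_z(T),h(p,c_z(T)))\in{\mathcal G}$ for all $p$. Thus \eqref{eq:frozen} holds. \qed

\subsection{Proof of Theorem \ref{thm:main} for $t<T$}
By Proposition \ref{prop:type} and Theorem \ref{thm:local}, $\cD$ is closed, and off $\cD$ the function $v$ is smooth and $\cA$ satisfies H\"ormander's condition. Assertion (1) is contained in Lemma \ref{lem:frozen}.

Let $(t_0,e)\notin\cD$ and write $\cD_t=\{x:(t,x)\in\cD\}$. By Lemma \ref{lem:frozen}, any point of $\cD_t$ lies on a curve $\gamma$ which satisfies $\gamma(t_0)\in\cD_{t_0}$ and solves $\dot x=-g(t,P_t,x)$ for every path of $P$. By \eqref{eq:oleinik} and Gronwall's lemma,
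\begin{equation}
\label{eq:dist}
{\rm dist}(E_t,\cD_t)\ge\Bigl(\frac{T-t}{T-t_0}\Bigr)^{\ell_2/\ell_1}{\rm dist}(e,\cD_{t_0})>0,\qquad t_0\le t<T.
\end{equation}
Consider the measure $\mu=dt\otimes\PP\{(P_t,E_t)\in\cdot\}$ on $(t_0,T)\times\RR^d\times\RR$. By It\^o's formula, $\cA^*\mu=0$. Off $\cD$, the adjoint $\cA^*$ has smooth coefficients and satisfies H\"ormander's condition. By \cite[Theorem 1.1]{Hormander}, $\mu$ has a $C^\infty$ density there. Each point of $\cD$ lies on a continuous curve contained in $\cD$, so \eqref{eq:dist} shows that $\mu$ vanishes near $\{(t,p,x):(t,x)\in\cD\}$. The density of $\mu$ is therefore smooth everywhere. As the law of $(P_t,E_t)$ is weakly continuous in $t$, this gives its density for every $t\in(t_0,T)$. \qed

\begin{remark}
Without (H.3), the same argument gives a smooth density on the set of points of finite type. Let ${\mathcal N}$ be the set of $p$ at which, for some $c$, all the derivatives of positive order of $\kappa(\cdot,c)$ vanish. By Lemma \ref{lem:F} and \eqref{eq:Fkappa}, every point with $p\notin{\mathcal N}$ is of finite type. Since $P_t$ has a density, the law of $(P_t,E_t)$ is absolutely continuous under (H.1--2) as soon as ${\mathcal N}$ is Lebesgue negligible.
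\end{remark}

\section{\textbf{Distribution at the Terminal Time}}
\label{se:terminal}

We now prove the last assertion of Theorem \ref{thm:main}. The map $(x,y)\mapsto x+y$ is bi-Lipschitz from ${\mathcal G}$ onto $\RR$ (this is Minty's parametrization). So we have to show that $E_T+Y_T$ has a density. The flow $e\mapsto E_T$ need not be injective, see \cite[Proposition 4.1]{CD}. We show that paths of $E$ which merge at time $T$ do so with different slopes, hence with different values of $Y_T$.

Consider an initial condition $(t,p,e)$ with $(t,e)\notin\cD$. By \eqref{eq:dist}, the solution stays in the region where $v$ is smooth. For $t\le s<T$ we can thus define
$$
J_s=\partial_eE_s=\exp\Bigl(-\int_t^s\partial_eg(r,P_r,E_r)dr\Bigr),\qquad M_s=\partial_eY_s=\partial_ev(s,P_s,E_s)J_s.
$$
By \eqref{eq:oleinik}, the difference quotients of $Y$ in $e$ are non-negative martingales, uniformly bounded on compact subintervals of $[t,T)$. So $M$ is a non-negative martingale on $[t,T)$. Moreover,
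\begin{equation}
\label{eq:J}
dJ_s=-\alpha_sM_sds,\qquad\alpha_s=\partial_yf(P_s,Y_s).
\end{equation}
The following lemma gives the sharp constant in \eqref{eq:oleinik}.

\begin{lemma}
\label{lem:sharp}
For any $R>0$ there is $C_R$ such that, for $T-R\le t<T$, $|p|\le R$ and $(t,e)\notin\cD$,
$$
\partial_eg(t,p,e)\le\frac1{T-t}+\frac{C_R}{\sqrt{T-t}}.
$$
\end{lemma}

{\bf Proof.} The function $1/\partial_yf$ is bounded and locally Lipschitz continuous. Since $Z$ is bounded, $\EE[|P_s-p|+|Y_s-Y_t|]\le C_R\sqrt{T-t}$. Hence $\EE[1/\alpha_s]\le(1+C_R\sqrt{T-t})/\alpha_t$. For $T'<T$, \eqref{eq:J} gives
$$
0\le\EE[M_{T'}J_{T'}]=M_t-\int_t^{T'}\EE[\alpha_sM_s^2]ds.
$$
By the Cauchy--Schwarz inequality, $M_t^2\le\EE[\alpha_sM_s^2]\,\EE[1/\alpha_s]$. Letting $T'\to T$, we get $(T-t)\alpha_tM_t^2\le(1+C_R\sqrt{T-t})M_t$. This is the claim, since $\alpha_tM_t=\partial_eg(t,p,e)$. \qed

\vskip 4pt
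{\bf End of the Proof of Theorem \ref{thm:main}.} Let $A\subset\RR$ be a negligible Borel set and fix $t\in(t_0,T)$. The pair $(P_t,E_t)$ has a density, and $E_t\notin\cD_t$. By the Markov property, it is enough to prove that
\begin{equation}
\label{eq:goal}
\int_I\PP\bigl\{E_T^{t,p,e}+Y_T^{t,p,e}\in A\bigr\}de=0
\end{equation}
for every $p$ and every compact interval $I$ disjoint from $\cD_t$.

Fix $e\in I$. Almost surely, $J_s$ and $M_s$ have finite non-negative limits $J_T$ and $M_T$ as $s\to T$. The path of $P$ is bounded, so Lemma \ref{lem:sharp} gives $J_s\ge c(T-s)$ for a random $c>0$. If $J_T=0$, then $c(T-s)\le J_s\le\ell_2\int_s^TM_rdr$ by \eqref{eq:J}, so that $M_T\ge c/\ell_2$. Thus $J_T+M_T>0$ almost surely.

The processes $E^{t,p,e}$ solve pathwise differential equations, so they are defined for all $e\in I$ simultaneously. Set
$$
\Psi(e)=\limsup_{s\to T}\bigl[E_s^{t,p,e}+v(s,P_s,E_s^{t,p,e})\bigr],\qquad\pi(e)=\liminf_{s\to T}\,(J_s+M_s).
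$$
By Fubini's theorem, almost surely, $\pi>0$ almost everywhere on $I$. By Fatou's lemma, $\Psi(e')-\Psi(e)\ge\int_e^{e'}\pi$ for $e<e'$ in $I$. So $\Psi$ is non-decreasing, and $\int_{\Psi^{-1}(O)}\pi\le|O|$ for every open interval $O$, hence for every open set $O$. It follows that $\Psi^{-1}(A)$ is almost surely negligible. For each $e$ we have $\Psi(e)=E_T^{t,p,e}+Y_T^{t,p,e}$ almost surely, so \eqref{eq:goal} follows from Fubini's theorem. \qed

\section{\textbf{Size of the Transmitted Noise}}
\label{se:size}

Assumptions (H.1--3) remain in force.

\subsection{Fluctuations in Small Time}
Recall the integer $k(z)$ and the polynomial $\Pi_z$ from Subsection \ref{ss:prooflocal}.

\begin{theorem}
\label{thm:exponent}
Start \eqref{eq:fbsde} from $z=(t_0,p_0,e_0)$ with $(t_0,e_0)\notin\cD$, and let $k=k(z)$. Then, with $B$ a standard Brownian motion,
$$
\lim_{\varepsilon\to0}\varepsilon^{-2-k}\,{\rm var}(E_{t_0+\varepsilon})={\rm var}\Bigl(\int_0^1\Pi_z\bigl(s,\sigma(p_0)B_s\bigr)ds\Bigr)\in(0,\infty).
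$$
We have $k=1$ if and only if $\partial_pg(z)\ne0$, and the limit is then $\frac13|\sigma^\top(p_0)\partial_pg(z)|^2$. If $\kappa(\cdot,g(z))$ has a non-zero derivative of order $n\ge1$ at $p_0$, then $k\le n+2$.
\end{theorem}

{\bf Proof.} The function $\Gamma_z$ is smooth near $(t_0,p_0)$ and grows at most linearly in $p$. So, for $t\ge t_0$ close to $t_0$ and all $p$,
$$
|\Gamma_z(t,p)-\Pi_z(t-t_0,p-p_0)|\le C\bigl(|p-p_0|+\sqrt{t-t_0}\bigr)^{k+1}.
$$
The process $\zeta_t=E_t-\gamma_z(t)$ satisfies $\zeta_{t_0}=0$ and $|\dot\zeta_t+\Gamma_z(t,P_t)|\le C|\zeta_t|$. Moreover $P_t-p_0=\sigma(p_0)(W_t-W_{t_0})+O(t-t_0)$ in every $L^q(\PP)$, $q<\infty$. By Gronwall's lemma, in $L^2(\PP)$,
$$
\zeta_{t_0+\varepsilon}=-\int_{t_0}^{t_0+\varepsilon}\Pi_z\bigl(t-t_0,\sigma(p_0)(W_t-W_{t_0})\bigr)dt+O\bigl(\varepsilon^{(3+k)/2}\bigr).
$$
Brownian scaling gives the limit. It is positive by \eqref{eq:Piz} and Lemma \ref{lem:loop}. The case $k=1$ corresponds to $\Pi_z(s,x)=\langle\partial_pg(z),x\rangle$. The last assertion follows from Lemma \ref{lem:F} and \eqref{eq:Fkappa}. \qed

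\begin{example}
\label{ex:linear}
In \cite[Proposition 4.6]{CD}, $d=1$, $\sigma>0$ is constant, $b(p)=b_0+\lambda p$ and $f(p,y)=\ell y-\alpha p$ with $\alpha,\ell>0$. It is shown there that $\partial_pg$ has zeros when $\lambda>0$, and the existence of a density is left open in that case. Corollary \ref{cor:main} gives a smooth density for every $\lambda$ and every initial condition. Here $\kappa(p,c)=\alpha(b_0+\lambda p)$. For $\lambda\neq0$ we thus have $k\le3$ everywhere. At the zeros of $\partial_pg$, the fluctuations of $E$ have the exact order $\varepsilon^2$ or $\varepsilon^{5/2}$, instead of $\varepsilon^{3/2}$.
\end{example}

\subsection{The Transmission Coefficient near the Terminal Time}
Let $\Lambda$ be a jump point of $\phi$. The critical cone is described by the open set
$$
{\mathcal C}=\{(p,\xi):\phi_-(\Lambda)<h(p,\xi)<\phi_+(\Lambda)\}.
$$
Notice that $\partial_pg$ exists everywhere, by Lemma \ref{lem:slice} and the interior estimates.

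\begin{theorem}
\label{thm:cone}
As $\tau=T-t$ tends to $0$, uniformly for $(p,\xi)$ in compact subsets of ${\mathcal C}$,
\begin{equation*}
\begin{split}
g(t,p,\Lambda+\tau\xi)&=\xi+\frac\tau2\kappa(p,\xi)+O(\tau^2),\\
\partial_pg(t,p,\Lambda+\tau\xi)&=\frac\tau2\partial_p\kappa(p,\xi)+O(\tau^{4/3}).
\end{split}
\end{equation*}
\end{theorem}

This explains why the constant coefficient model was found to be critical in \cite{CD}. In Example \ref{ex:linear}, $\lambda=0$ is the only value for which $\partial_p\kappa$ vanishes.

\vskip 4pt
{\bf Proof.} \textit{First Step. An Approximate Solution.} Let $(p,\xi)$ range over a compact set, and let $K'\subset{\mathcal C}$ be a compact neighborhood of this set. Let $\tilde\kappa$ be smooth, compactly supported and equal to $\kappa$ on $K'$. Start \eqref{eq:fbsde} from $(t,p,\Lambda+\tau\xi)$. Solve $\dot\xi_s=-\frac12\tilde\kappa(P_s,\xi_s)$ with $\xi_t=\xi$, and set
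$$
\bar E_s=\Lambda+(T-s)\xi_s,\qquad\bar G_s=\xi_s+\frac{T-s}2\tilde\kappa(P_s,\xi_s),\qquad\bar Y_s=h(P_s,\bar G_s).
$$
Then $\bar E_t=E_t$, $\bar E_T=\Lambda$ and $d\bar E_s=-\bar G_sds=-f(P_s,\bar Y_s)ds$.

Let $\varsigma$ be the exit time of $(P_s,\xi_s)$ from $K'$. We have $\PP\{\varsigma\le T\}=O(\tau^n)$ for all $n$. Before $\varsigma$,
$$
d\bar G_s=\bigl[-\kappa(P_s,\xi_s)+O(\tau)\bigr]ds+\langle O(\tau),dW_s\rangle.
$$
By It\^o's formula and \eqref{eq:kappa}, the drift of $\bar Y$ before $\varsigma$ is
$$
\partial_ch(P_s,\bar G_s)\bigl[\kappa(P_s,\bar G_s)-\kappa(P_s,\xi_s)\bigr]+O(\tau)=O(\tau).
$$
Also $|\bar Y_s|\le C(1+|P_s|)$ at all times. Hence the martingale $\hat Y_s=\EE[\bar Y_T|{\mathcal F}_s]$ satisfies $\EE|\hat Y_s-\bar Y_s|^2\le C\tau^4$.

\vskip 2pt
\textit{Second Step. Comparison.} We use the monotonicity method for FBSDEs, see \cite{PengWu}. On $\{\varsigma>T\}$, both $(\bar E_T,\bar Y_T)$ and $(E_T,Y_T)$ lie on ${\mathcal G}$, so that $(Y_T-\hat Y_T)(E_T-\bar E_T)\ge0$. Since $Y-\hat Y$ is a martingale,
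\begin{equation*}
\begin{split}
-C\tau^5\le\EE\bigl[(Y_T-\hat Y_T)(E_T-\bar E_T)\bigr]
&=-\EE\int_t^T(Y_s-\hat Y_s)\bigl[f(P_s,Y_s)-f(P_s,\bar Y_s)\bigr]ds\\
&\le-\frac{\ell_1}2\int_t^T\EE|Y_s-\hat Y_s|^2ds+C\tau^5\\
&\le-\frac{\ell_1}2\tau|Y_t-\hat Y_t|^2+C\tau^5.
\end{split}
\end{equation*}
Thus $Y_t-\bar Y_t=O(\tau^2)$, which is the first expansion.

\vskip 2pt
\textit{Third Step. The Gradient.} Denote the starting point by $(p_0,\xi)$. Solve $\dot\xi(s)=-\frac12\kappa(p_0,\xi(s))$ with $\xi(t)=\xi$, and set
$$
\gamma(s)=\Lambda+(T-s)\xi(s),\qquad\bar g(s,p)=\xi(s)+\frac{T-s}2\kappa(p,\xi(s)).
$$
Let $V(s,p)=v(s,p,\gamma(s))$ and $\bar V(s,p)=h(p,\bar g(s,p))$. We work on $Q_r(t,p_0)$ with $r=\tau^{2/3}$. For $\tau$ small, $T-s\ge\tau/2$ on this cylinder.

By the first expansion, $V-\bar V=O(\tau^2)$. Since $\dot\gamma(s)=-\bar g(s,p_0)$, we also get $g(s,p,\gamma(s))+\dot\gamma(s)=O(\tau r)$. By Lemma \ref{lem:slice} and \eqref{eq:oleinik}, $(\partial_s+\cL)V=O(r)$. A direct computation gives
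$$
(\partial_s+\cL)\bar V=\tfrac12\partial_ch(p,\bar g)\bigl[\kappa(p,\xi(s))-\kappa(p_0,\xi(s))\bigr]+O(\tau)=O(r).
$$
By \eqref{eq:interior}, $|\partial_p(V-\bar V)(t,p_0)|\le C(\tau^2/r+r^2)=2C\tau^{4/3}$. The second expansion follows by differentiating $g=f(p,V)$ and $\bar g=f(p,\bar V)$. \qed

\section{\textbf{Appendix}}

The following backward uniqueness lemma is proved by the Dirichlet quotient method of Bardos and Tartar \cite{BT}. We give the details because $b$ may be unbounded and $w$ need not be square integrable.

\begin{lemma}
\label{lem:backward}
Assume (H.1--2). Let $w$ be bounded and continuous on $[t_0,t_1]\times\RR^d$, with $|(\partial_t+\cL)w|\le C|w|$ and $w(t_0,\cdot)=0$. Then $w=0$.
\end{lemma}

{\bf Proof.} Fix $t_2\in(t_0,t_1)$. We apply the interior estimates on the cylinders $Q_r(t,p)$, $t_0\le t\le t_2$, with $r$ a small multiple of $(1+|p|)^{-1}$. They show that the local $L^2$ norms of $\partial_pw$, $\partial^2_{pp}w$ and $\partial_tw$ grow at most polynomially in $p$. Set
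$$
u(s,p)=(1+|p|^2)^{-n}w(t_2-s,p),\qquad0\le s\le t_2-t_0.
$$
For $n$ large, $u$, $\partial_pu$, $\partial^2_{pp}u$ and $\partial_su$ are square integrable, even after multiplication by $1+|p|$. Moreover,
$$
\partial_su=Au+Bu+R,\qquad Au=\tfrac12{\rm div}(a\,\partial_pu),\quad Bu=\langle b,\partial_pu\rangle,\quad|R|\le C(|u|+|\partial_pu|).
$$
Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $L^2(\RR^d)$. The functions $H=\|u\|^2$ and $D=\frac12\int\langle a\,\partial_pu,\partial_pu\rangle=-(Au,u)$ are absolutely continuous in $s$, with $H'=2(u,\partial_su)$ and $D'=-2(Au,\partial_su)$. Integration by parts gives $2(Bu,u)=-\int u^2\,{\rm div}\,b$ and
$$
-2(Au,Bu)=\sum_{i,j,l}\int a_{ij}\,\partial_{p_j}b_l\,\partial_{p_i}u\,\partial_{p_l}u-\frac12\sum_{i,j}\int{\rm div}(a_{ij}b)\,\partial_{p_i}u\,\partial_{p_j}u.
$$
By (H.1--2), we deduce that $|(Bu,u)|\le CH$ and $|(Au,Bu)|\le CD$.

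Suppose that $H(0)>0$. As long as $H>0$, set $q=D/H$. Since $\|Au+qu\|^2=\|Au\|^2-qD$,
\begin{equation*}
\begin{split}
Hq'=D'-qH'&\le-2\|Au+qu\|^2-2(Au+qu,R)+CD\\
&\le\tfrac12\|R\|^2+CD\le C(H+D).
\end{split}
\end{equation*}
Thus $q'\le C(1+q)$, and $q$ stays bounded. As $H'\ge-C(1+q)H$, the function $H$ cannot reach $0$. This contradicts $w(t_0,\cdot)=0$. Hence $w(t_2,\cdot)=0$. \qed

\end{document}
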